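\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{conjg}{Generalized Chern Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bD}{\overline{\Delta}}

\begin{document}

\title[Gaps between Clifford values]{The gaps between Clifford values for hypersurfaces with large constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed hypersurface of $\mathbb{S}^{n+1}$, $n\geq3$, with constant mean curvature $H\neq0$, whose second fundamental form has constant squared length $S$. Let $\alpha_0<\alpha_1<\dots<\alpha_{n-1}$ be the values of $S$ on the round sphere and the Clifford tori of mean curvature $H$. We show that there is $v_n>0$ such that, if $\Vol(M)\leq v_n|H|$ and
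\[ S\leq\alpha_{[n/2]+1}, \]
then $M$ is a round sphere or a Clifford torus. In place of the volume bound it suffices that $M$ miss one ball of radius $C_n/|H|$. For even $n$ the bound on $S$ is optimal up to an additive constant. We also treat complete hypersurfaces in space forms, and show that larger values of $S$ can only lie just above a Clifford value. The proof uses the constancy of $S$ to all orders along complex null directions.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Simons \cite{Simons}, Lawson \cite{Lawson} and Chern-do Carmo-Kobayashi \cite{CdK}, equators and Clifford tori are the only closed minimal hypersurfaces of $\mathbb{S}^{n+1}$ whose second fundamental form has squared length $S\leq n$. Chern conjectured that the constant values of $S$ on closed minimal hypersurfaces form a discrete set. For $n\geq4$, not even the value following $n$ is known. Peng-Terng \cite{PT} found a gap above $n$. It was extended to $\frac{4n}{3}$ by Yang-Cheng \cite{YC}, to $\frac{10n}{7}$ by Suh-Yang \cite{SY}, and recently to $\frac{3n}{2}$ by Cheng-Li-Wei-Yin \cite{CLWY} and $\frac{8n}{5}$ by Li-Xu-Xu-Zhao \cite{LXXZ}. Guan \cite{Guan} and Ge-Tan-Yan-Zhang \cite{GTYZ} reached the expected bound $2n$ when the sum of the cubes of the principal curvatures is also constant.

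The same question can be asked for every constant value of the mean curvature $H$, which we normalize to be the average of the principal curvatures.

\begin{conjg}
Fix $n$ and $H$. The values of $S$ on closed hypersurfaces of $\mathbb{S}^{n+1}$ with mean curvature $H$ and constant scalar curvature form a discrete set.
\end{conjg}

One expects all such hypersurfaces to be isoparametric. For $n=3$ this is due to de Almeida-Brito \cite{dB} and Chang \cite{Chang}. For higher dimensions under further constancy assumptions see \cite{DK,TY}, and for the Euclidean problem see \cite{CW,GT,Nunez}.

Let $\mathbb{F}^{n+1}(c)$ be the simply connected space form of curvature $c$, and let $H\neq0$, $c+H^2>0$. For $0\leq k\leq n-1$, denote by $\mathcal{C}_k$ the tube about a totally geodesic $k$-dimensional subspace whose principal curvatures are
\[ \lambda=\frac{n|H|+\sqrt{n^2H^2+4k(n-k)c}}{2(n-k)}\qquad\text{and}\qquad-\frac{c}{\lambda}, \]
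with multiplicities $n-k$ and $k$. It has mean curvature $|H|$ and $S=\alpha_k(n,H,c)$, where $\alpha_0=nH^2$ and
\[ \alpha_k(n,H,c)=nc+\frac{n^3H^2}{2k(n-k)}-\frac{n(n-2k)}{2k(n-k)}\sqrt{n^2H^4+4k(n-k)cH^2} \]
for $k\geq1$. These numbers increase with $k$. When $c=1$ we write $\alpha_k(n,H)$. In that case $\mathcal{C}_0$ is a round sphere and the other $\mathcal{C}_k$ are the Clifford tori. All hypersurfaces below are connected and immersed. We call a hypersurface \emph{standard} if its immersion is a covering of some $\mathcal{C}_k$.

Cheng-Nakagawa \cite{CN} and Xu \cite{Xu} determined the first gap.

\begin{thmA}
A closed hypersurface of $\mathbb{S}^{n+1}$ with constant mean curvature $H\neq0$ and $S\leq\alpha_1(n,H)$ is standard.
\end{thmA}

Gu-Lei-Xu \cite{GLX} obtained a part of the next one.

\begin{thmA}\label{ThmB}
Let $M$ be a closed hypersurface of $\mathbb{S}^{n+1}$, $n\geq4$, with constant $H\neq0$ and constant $S>\alpha_1(n,H)$. Then $S>\alpha_1(n,H)+B_n\frac{nH^2}{n-1}$, where $B_n=\frac15$ for $n\leq20$ and $B_n=\frac{49}{250}$ otherwise.
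\end{thmA}

For small $|H|$, Xu-Tian \cite{XT} found a gap above $\alpha_{n-1}$. Gu-Lei-Xu asked whether the whole interval $(\alpha_1,\alpha_2)$ is a gap. It is natural to ask this for every interval $(\alpha_k,\alpha_{k+1})$, up to the point where isoparametric hypersurfaces with more than two principal curvatures appear. Our first theorem establishes the first $[n/2]+1$ gaps, in every dimension, for all hypersurfaces that are not dense in the sphere at the scale $1/|H|$.

\begin{theorem}\label{Thm1}
For each $n\geq3$ there are positive constants $C_n$ and $v_n$ with the following property. Let $M$ be a closed hypersurface of $\mathbb{S}^{n+1}$ with constant mean curvature $H\neq0$ and constant scalar curvature. Suppose that
\begin{enumerate}[\upshape(i)]
\item $M$ is disjoint from some open geodesic ball of radius $C_n/|H|$, or
\item $\Vol(M)\leq v_n|H|$.
\end{enumerate}
If
\[ S\leq\alpha_{[n/2]+1}(n,H), \]
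then $S=\alpha_k(n,H)$ for some $k\leq[n/2]+1$, and $M$ covers $\mathcal{C}_k$.
\end{theorem}

In particular, the conclusion holds under any fixed volume bound once $|H|$ is large. Every isoparametric family satisfies both (i) and (ii) for large $|H|$. The range of $S$ in Theorem \ref{Thm1} contains the range $S-nH^2\leq n(1+H^2)$. By comparison, for large $|H|$ Theorem \ref{ThmB} reaches $S-nH^2\approx(1+B_n)\frac{n}{n-1}H^2$.

\begin{remark}
For even $n=2m+2$, the bound on $S$ cannot be raised by any constant greater than $6$. There is an isoparametric family with principal curvatures $\cot(t+\frac{j\pi}{4})$, $j=0,1,2,3$, of multiplicities $m,1,m,1$ (see \cite{CR}). As $t\to0$ it has
\[ nH=m\cot t-(m+4)t+O(t^3),\qquad S=m\cot^2t+2+O(t^2). \]
The torus $\mathcal{C}_{m+2}$ of the same mean curvature has $\lambda=\cot t-\frac{2t}{m}+O(t^3)$. Hence $S=\alpha_{n/2+1}(n,H)+6+O(t^2)$.
\end{remark}

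Theorem \ref{Thm1} follows from a result on complete hypersurfaces. It assumes no bound on $S$, and its curvature hypothesis concerns a single point.

\begin{theorem}\label{Thm2}
For $n\geq3$ and $\delta>0$ there is $\varepsilon=\varepsilon(n,\delta)\in(0,1)$ with the following property. Let $M$ be a complete hypersurface of $\mathbb{F}^{n+1}(c)$ with constant mean curvature $H>0$ and constant scalar curvature, where $|c|\leq\varepsilon H^2$. Suppose that at one point of $M$ all principal curvatures are at least $-\varepsilon H$. Then either $M$ is standard, or
\[ \alpha_k(n,H,c)<S<\alpha_k(n,H,c)+\delta H^2 \]
for some integer $k$ with $\frac n2<k\leq n-1$.
\end{theorem}

\begin{remark}
By the Gauss equation, the curvature hypothesis holds at any point where $\operatorname{Ric}\geq-\varepsilon H^2$. This should be compared with the theorem of Nomizu-Smyth \cite{NS}, which needs nonnegative sectional curvature everywhere.
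\end{remark}

\begin{remark}
These theorems do not settle the generalized Chern conjecture. Theorem \ref{Thm1} says nothing about hypersurfaces that meet every ball of radius $C_n/|H|$, and so nothing about small $|H|$. The second alternative of Theorem \ref{Thm2} does occur, and we do not classify it. The constants come from compactness arguments and are not explicit.
\end{remark}

The proof has two steps. A maximum principle first shows that $M$ is everywhere a thin tube about a $k$-dimensional core. Here we use an operator of Cheng-Yau type \cite{CY} and the tensor maximum principle in the form of Hamilton \cite{Hamilton} and Andrews \cite{Andrews}. Constant mean curvature alone essentially requires only that the core be minimal; compare the construction of Mahmoudi-Mazzeo-Pacard \cite{MMP}. In the second step we expand in spherical harmonics along the fibres of the tube and keep, in each degree $d$, the term of order $d$ in the curvature of the core. The resulting equations live on a flat Lorentzian space, much as in Penrose's plane wave limit \cite{Penrose}, and can be analysed explicitly to all orders. They force the shape operator of the core to be nilpotent for every complex null normal vector. For $k\leq n/2$ this happens only if the shape operators vanish.

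\section{Hypersurfaces with constant mean and scalar curvature}

Let $M$ be a hypersurface of $\mathbb{F}^{n+1}(c)$ with unit normal $\nu$, shape operator $A=-\bn\nu$ and second fundamental form $h$. Thus $nH=\tr A$ and $S=\tr A^2$. We call $M$ \emph{admissible} if it is complete, $H$ and $S$ are constant, $H>0$ and $c+H^2>0$. For such $M$, Simons' formula \cite{NS,Simons} reads
\[ \Delta A=nHA^2+(nc-S)A-ncH=nH(A-\lambda_+)(A-\lambda_-). \]
Since $S\geq nH^2$ and $c+H^2>0$, the roots are real and distinct. We order them so that $\omega=\lambda_+-\lambda_->0$. Then $\lambda_+>0$ and $\lambda_+\lambda_-=-c$. Put
\[ a=\frac{\lambda_+-A}{\omega},\qquad q=\tr a,\qquad\kappa=nH\omega,\qquad\sigma_\pm=c+\lambda_\pm^2. \]
The tensor $a$ is a Codazzi tensor, $\sigma_+=\lambda_+\omega>0$, and
\begin{equation}\label{Lapa}
\Delta a=\kappa\,a(1-a).
\end{equation}
Both $\tr a$ and $\tr a^2$ are constant. Computing their Laplacians, we find
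\begin{equation}\label{T}
\tr a^2=q,\qquad|\nabla a|^2=\kappa T,\qquad\text{where }\ T=\tr a^2(a-1)=\tr a(a-1)^2.
\end{equation}
In particular $q\geq0$, that is, $\lambda_+\geq H$. For fixed $H$ and $c$, the quantities
\[ S=nc+nH\Big(\lambda_+-\frac{c}{\lambda_+}\Big),\qquad q=\frac{n\lambda_+(\lambda_+-H)}{\lambda_+^2+c} \]
are strictly increasing functions of $\lambda_+\in[H,\infty)$. Since $q=k$ on $\mathcal{C}_k$,
\begin{equation}\label{sign}
S-\alpha_k(n,H,c)\ \text{ and }\ q-k\ \text{ have the same sign.}
\end{equation}

At a given point, choose an orthonormal basis $\{e_i\}$ of eigenvectors of $a$, with eigenvalues $a_1\leq\dots\leq a_n$. By the Gauss equation, the sectional curvatures are
\[ K_{il}=\sigma_+(1-a_i)(1-a_l)+\sigma_-a_ia_l. \]
The Ricci identity gives $a_{iill}-a_{llii}=(a_i-a_l)K_{il}$, and the constancy of $\tr a^2$ gives $\sum_la_la_{llii}=-\sum_{j,l}a_{ijl}^2$. With \eqref{T}, we obtain
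\begin{equation}\label{Pa}
\sum_la_la_{iill}=-\sum_{j,l}a_{ijl}^2+\sigma_+(1-a_i)T-\sigma_-a_i\big(T+q(1-a_i)\big).
\end{equation}

The function $a_1$ need not be smooth, so we use barriers. Given numbers $\Gamma_{lj}$, extend $e_1$ to a unit vector field $e$ with $\nabla_{e_l}e=\sum_{j\geq2}\Gamma_{lj}e_j$ at the given point. The smooth function $f=\langle ae,e\rangle$ satisfies $f\geq a_1$. At that point $f=a_1$, and
\begin{equation}\label{barrier}
f_l=a_{11l},\qquad f_{ll}=a_{11ll}+\sum_{j\geq2}\big(4\Gamma_{lj}a_{1jl}+2(a_j-a_1)\Gamma_{lj}^2\big).
\end{equation}

We also use the usual compactness for pointed immersions (see \cite{Smith}). Let $(M_\mu,p_\mu)$ be admissible, with $S_\mu$ bounded and with $c_\mu$ fixed or tending to $0$. Near each point, $M_\mu$ is a graph over a disc of fixed size, and Schauder estimates bound all derivatives of the graph. Hence, after ambient isometries, a subsequence converges to a complete simply connected pointed hypersurface $(M_\infty,p_\infty)$ with constant $H$ and $S$. This means that there are pointed local diffeomorphisms from an exhaustion of $M_\infty$ into $M_\mu$, by which the immersions pull back to a sequence converging smoothly on compact sets. When $c_\mu\to0$, the ambient spaces are compared in normal coordinates.

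\begin{lemma}\label{pos}
If $M$ is admissible, then $a\geq0$. If $a_1$ vanishes at some point, then $M$ is standard.
\end{lemma}

\begin{proof}
Take a limit along a minimizing sequence for $a_1$. On the limit, $a_1$ attains its minimum, which equals $\inf_Ma_1$. At a minimum point, \eqref{Lapa} and \eqref{barrier} with $\Gamma=0$ give $\kappa a_1(1-a_1)\geq0$. Hence $a\geq0$ on $M$.

The same barriers show that $\Delta a_1\leq\kappa a_1$ in the sense of Calabi \cite{Calabi}. If $a_1$ vanishes somewhere, the strong maximum principle gives $a_1\equiv0$. Every barrier $f$ then has a minimum at its base point. Taking $\Gamma=0$, we get $a_{11l}=0$ and $a_{11ll}\geq0$. So $a_{11ll}=0$ for all $l$, by \eqref{Lapa}. Taking $\Gamma$ small and arbitrary, we get $a_{1jl}=0$. Now \eqref{Pa} with $i=1$ gives $T\equiv0$. By \eqref{T}, $a$ is a parallel projection, of rank $q<n$. Therefore $M$ covers $\mathcal{C}_q$ (see \cite{Lawson}).
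\end{proof}

The next lemma passes from one point to the whole hypersurface.

\begin{lemma}\label{thin}
Let $(M_\mu,p_\mu)$ be admissible and not standard. Suppose that $\lambda_+=1$, $c_\mu\to0$, $\inf_\mu H_\mu>0$ and $T(p_\mu)\to0$. Then there is an integer $k$, $1\leq k\leq n-1$, such that along a subsequence
\begin{enumerate}[\upshape(i)]
\item $q_\mu\to k$, and $M_\mu$ converges to the universal cover of $\mathbb{S}^{n-k}\times\mathbb{R}^k\subset\mathbb{R}^{n+1}$;
\item $q_\mu>k$;
\item $\sup_{M_\mu}T\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $H_\mu\leq\lambda_+=1$, the numbers $S_\mu$ are bounded. A subsequence converges to an admissible hypersurface with $c=0$, $\lambda_+=1$, $\lambda_-=0$ and $T(p_\infty)=0$. Since $a\geq0$, it follows from \eqref{T} that $a(p_\infty)$ is a projection. Its rank $k$ satisfies $n-k=nH>0$. By Lemma \ref{pos}, the limit is standard. If $k=0$, then $q_\mu<1$ for large $\mu$, while $q_\mu=\tr a^2\leq q_\mu^2$. This gives $a=0$, which is excluded.

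(ii) Suppose that $q_\mu\leq k$ along a subsequence. Put $m=n-k$. The limit is $\mathbb{S}^m\times\mathbb{R}^k$ if $m\geq2$, and $\mathbb{R}^n$ if $m=1$. Let $y$ be the coordinate on its Euclidean factor, and put
\[ \chi=1-|y|^2/R^2,\qquad R=2n+3. \]
We pull everything back to the compact set $\{\chi\geq0\}$. There $a_1,\dots,a_m\to0$ and $a_{m+1},\dots,a_n\to1$ uniformly. From $\tr a^2=\tr a$ we get
\[ 0\geq q-k=\sum_{i\leq m}(2a_i-a_i^2)-\sum_{i>m}(a_i-1)^2. \]
Consequently
\begin{equation}\label{three}
T\geq(1-o(1))\Big(\sum_{i\leq m}a_i+\sum_{i>m}(a_i-1)^2\Big)\geq(3m-o(1))a_1.
\end{equation}

Consider the elliptic operator $\mathcal{L}f=\tr\big((2-a)\nabla^2f\big)$, and the barrier with $\Gamma_{lj}=-a_{1jl}$. For large $\mu$ we have $(2-a_l)(4-2a_j+2a_1)\geq1$ for all $j,l$. Thus \eqref{barrier} gives
\[ \mathcal{L}f\leq\sum_l(2-a_l)a_{11ll}-\sum_l\sum_{j\geq2}a_{1jl}^2. \]
Note that $\kappa\to m$, $\sigma_+\to1$ and $\sigma_-\to0$. By \eqref{Lapa}, \eqref{Pa} and \eqref{three}, at the base point of the barrier
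\begin{equation}\label{super}
\mathcal{L}f\leq(2m-3m+o(1))f+|\nabla f|^2\leq-\tfrac12f+|\nabla f|^2.
\end{equation}

By Lemma \ref{pos}, $a_1>0$. So $a_1/\chi^2$ attains a positive minimum $K$ on $\{\chi>0\}$. For the barrier at a minimum point we have $f=K\chi^2$, $\nabla f=2K\chi\nabla\chi$ and $\mathcal{L}f\geq K\mathcal{L}(\chi^2)$. Then \eqref{super} becomes
\[ \mathcal{L}(\chi^2)+\tfrac12\chi^2\leq4a_1|\nabla\chi|^2. \]
Letting $\mu\to\infty$, we find a point of $\{\chi\geq0\}$ in the limit at which $\mathcal{L}(\chi^2)+\frac12\chi^2\leq0$. But on the limit $1\leq2-a\leq2$, so
\[ \mathcal{L}(\chi^2)+\frac{\chi^2}{2}\geq\frac{8(1-\chi)-8n\chi}{R^2}+\frac{\chi^2}{2}\geq\frac{8}{R^2}-\frac{32(n+1)^2}{R^4}>0. \]
This contradiction proves (ii).

(iii) Suppose that $\sup T>\tau_0>0$ along a subsequence, and let $0<\tau<\tau_0$. By connectedness, for large $\mu$ there is a point of $M_\mu$ where $T=\tau$. A limit based at these points is an admissible hypersurface $M^\tau$ of $\mathbb{R}^{n+1}$, with $\lambda_+=1$, $q=k$, and $T=\tau$ at the base point. It is not standard. Applying (i) and (ii) to $M^\tau$ with $\tau\to0$, we get $q>k$, a contradiction.
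\end{proof}

Finally, we record how $\tr A$ and $\tr A^2$ are computed from a defining function. Let $M=\{F=0\}$, $W=|\bn F|^2$ and $\nu=-\bn F/\sqrt W$. Then $h=\bn^2F/\sqrt W$ on $TM$. By Bochner's formula in the ambient space,
\begin{equation}\label{level}
\begin{aligned}
\tr A&=\frac{1}{\sqrt W}\Big(\bD F-\frac{\langle\bn F,\bn W\rangle}{2W}\Big),\\
\tr A^2&=\frac1W\Big(\frac12\bD W-\langle\bn F,\bn\,\bD F\rangle-\frac{|\bn W|^2}{2W}+\frac{\langle\bn F,\bn W\rangle^2}{4W^2}\Big)-nc.
\end{aligned}
\end{equation}
Since $2\langle\bn f,\bn g\rangle=\bD(fg)-f\bD g-g\bD f$, the only differential operator involved in these formulas is $\bD$.

\section{Some algebraic lemmas}

In this section $k\geq1$ and $m\geq2$. The dot product is extended complex bilinearly, and $\zeta\in\mathbb{C}^{m+1}$ is called \emph{null} if $\zeta\cdot\zeta=0$. For a symmetric bilinear map $B:\mathbb{R}^k\times\mathbb{R}^k\to\mathbb{R}^{m+1}$, let $B_\zeta$ be the symmetric matrix of the form $B(\cdot,\cdot)\cdot\zeta$.

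\begin{lemma}\label{linalg}
If $k\leq m$ and $B_\zeta$ is nilpotent for every null $\zeta$, then $B=0$.
\end{lemma}

\begin{proof}
Suppose that $B\neq0$. Choose real unit vectors $e$ and $\xi$ that maximize $\beta=B(e,e)\cdot\xi$. Then $\beta>0$, $B_\xi e=\beta e$ and $B(e,e)=\beta\xi$. By the last equation, $\xi'\mapsto B_{\xi'}e$ maps $\xi^\perp$ into $e^\perp$. As $m>k-1$, there is a unit vector $\xi'\perp\xi$ with $B_{\xi'}e=0$. Then $\zeta=\xi+\sqrt{-1}\,\xi'$ is null and $B_\zeta e=\beta e$, a contradiction.
\end{proof}

We next attach formal power series to certain sequences of functions. Fix positive numbers $\eta=\eta_\mu\to0$. We consider sequences $f=(f_\mu)$ of smooth functions of $(y,\xi)\in\mathbb{R}^k\times\mathbb{S}^m$, where $f_\mu$ is defined for $|y|<R_\mu$ and $R_\mu\to\infty$. Bounds and limits are taken in $C^\infty_{\rm loc}$. Thus $f=O(\eta^d)$ means that each derivative of $\eta^{-d}f$ is bounded on each compact set.

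Let $\Delta_\xi$ be the Laplacian of $\mathbb{S}^m$. Let $\Pi_d$ be the projection onto the spherical harmonics of degree $d$ in $\xi$, and put $\Pi_{\geq d}=1-\sum_{i<d}\Pi_i$. For $L\geq1$, define
\[ \mathcal{A}_L=\{f:\ f=O(\eta)\ \text{ and }\ \Pi_{\geq d}f=O(\eta^d)\text{ for all }d\leq L\}. \]
A \emph{word} in $f$ is an expression formed from copies of $f$ by taking products and applying $\partial/\partial y_i$ and $\Delta_\xi$. Its \emph{degree} is the number of copies of $f$.

We call $f$ \emph{tame} if, for every $d\geq0$, $\Pi_{\geq d}f=O(\eta^d)$ and $\eta^{-d}\Pi_df$ has a limit $f^{[d]}$. We regard $f^{[d]}$ as a harmonic homogeneous polynomial in $\xi$, with coefficients depending on $y$. For a fixed null vector $\zeta$, the \emph{symbol} of a tame sequence is the formal series
\[ \widehat f(y,s)=\sum_{d\geq0}f^{[d]}(y,\zeta)\,s^d. \]
Write $\vartheta=s\,\partial/\partial s$.

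\begin{lemma}\label{symbol}
\begin{enumerate}[\upshape(i)]
\item If $f\in\mathcal{A}_L$, then every word in $f$ of degree at least two lies in $\mathcal{A}_{L+1}$.
\item If $f$ and $g$ are tame, so are $fg$, $\partial_{y_i}f$ and $\Delta_\xi f$. Their symbols are $\widehat f\,\widehat g$, $\partial_{y_i}\widehat f$ and $-\vartheta(\vartheta+m-1)\widehat f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\partial_{y_i}$ and $\Delta_\xi$ commute with $\Pi_d$, and $\Delta_\xi\Pi_d=-d(d+m-1)\Pi_d$. So only products need attention. A product of harmonics of degrees $i$ and $j$ has no component of degree greater than $i+j$.

If $f,g\in\mathcal{A}_L$, then
\[ fg=\sum_{i,j<L}\Pi_if\,\Pi_jg+O(\eta^{L+1}). \]
Only the terms with $i+j\geq d$ contribute to $\Pi_{\geq d}$ of the sum, and these are $O(\eta^d)$. Hence $fg\in\mathcal{A}_{L+1}\subset\mathcal{A}_L$. This proves (i).

For tame $f$ and $g$, the same count shows that $fg$ is tame and
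\[ (fg)^{[d]}=\sum_{i+j=d}\Pi_d\big(f^{[i]}g^{[j]}\big). \]
A homogeneous polynomial differs from its harmonic part by a multiple of $\xi\cdot\xi$, so the two agree at $\zeta$. This proves (ii).
\end{proof}

We now describe the equations that the symbol of our hypersurface will satisfy. Let $\mathcal{R}$ be the ring of formal power series in $s$ whose coefficients are smooth complex functions of $(y,t)\in\mathbb{R}^k\times(0,\infty)$. On $\mathcal{R}$ put
\[ \Box=\Delta_y+\partial_t^2+\frac mt\partial_t-\frac{1}{t^2}\vartheta(\vartheta+m-1). \]
This is the Laplacian of $\mathbb{R}^k\times\mathbb{R}^{m+1}$ in cylindrical coordinates, with $\Delta_\xi$ replaced as in Lemma \ref{symbol}. Let $\varphi(y,s)$ be a series with $\varphi=O(s)$. In the right-hand sides of \eqref{level}, take $c=0$ and $F=t-1-\varphi$, and replace $\bD$ by $\Box$, also in the inner products of gradients. Then substitute $t=1+\varphi$ by Taylor expansion. Call the two resulting series $\mathcal{H}(\varphi)$ and $\mathcal{S}(\varphi)$.

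Here $W=1+|\nabla_y\varphi|^2-t^{-2}(\vartheta\varphi)^2$. To first order in $\varphi$, the two expressions are therefore $\Box F$ and $-\partial_t\Box F$, and we get
\begin{equation}\label{lin}
\begin{aligned}
\mathcal{H}(\varphi)&=m+(\vartheta-1)(\vartheta+m)\varphi-\Delta_y\varphi+\cdots,\\
\mathcal{S}(\varphi)&=m+2(\vartheta-1)(\vartheta+m)\varphi+\cdots.
\end{aligned}
\end{equation}
The omitted terms are at least quadratic in $\varphi$ and its derivatives by $\partial_{y_i}$ and $\vartheta$.

\begin{lemma}\label{nil}
Let $N$ be a complex symmetric $k\times k$ matrix. Suppose that a series $\varphi=\frac s2\,y\cdot Ny+O(s^2)$ satisfies $\mathcal{H}(\varphi)=\mathcal{S}(\varphi)=m$. Then $N$ is nilpotent.
\end{lemma}

\begin{proof}
In the variables $u=ts$ and $v=t/s$,
\[ \Box=\Delta_y+4\partial_u\partial_v+\frac{2(m-1)}{u}\partial_v,\qquad
\langle\bn f,\bn g\rangle=\nabla_yf\cdot\nabla_yg+2(f_ug_v+f_vg_u). \]
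So $\Box$ is the Laplacian of the flat Lorentzian metric $|dy|^2+du\,dv+u^2|dz|^2$, $z\in\mathbb{R}^{m-1}$, acting on functions independent of $z$. The expressions \eqref{level} are thus invariants of the hypersurface $\{F=0\}$ in that metric. Their values on $\{F=0\}$ do not change when $F$ is multiplied by a positive function. This is an algebraic identity in the derivatives of $F$ and of the factor. It therefore also holds in $\mathcal{R}$, for factors of the form $1+O(s)$.

Put $G=N(1-uN)^{-1}$, so that $dG/du=G^2$, and define
\[ \varrho=uv-u\,y\cdot Gy=t^2+O(s),\qquad\theta(u)=u\tr G=\sum_{d\geq1}(\tr N^d)\,u^d. \]
We have
\[ \varrho_v=u,\qquad\varrho_u=v-y\cdot Gy-u\,Gy\cdot Gy,\qquad\nabla_y\varrho=-2uGy. \]
Hence
\[ \langle\bn\varrho,\bn\varrho\rangle=4\varrho,\qquad\langle\bn\varrho,\bn u\rangle=2u,\qquad\Box\varrho=2(m+1)-2\theta. \]
For $D=\sqrt\varrho=t+O(s)$ it follows that $\langle\bn D,\bn D\rangle=1$ and
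\[ \Box D=\frac{m-\theta}{D},\qquad-\langle\bn D,\bn\Box D\rangle=\frac{m-\theta+u\theta'}{D^2}. \]

The equation $D=1$ has a formal solution $t=1+\psi(y,s)$ with $\psi=\frac s2\,y\cdot Ny+O(s^2)$. Moreover $D-1=(1+O(s))(t-1-\psi)$. Using $D-1$ as the defining function, we obtain
\begin{equation}\label{model}
\mathcal{H}(\psi)=m-\theta(u),\qquad\mathcal{S}(\psi)=m-\theta(u)+u\theta'(u),
\end{equation}
where now $u=s(1+\psi)=s+O(s^2)$.

We show by induction on $d\geq1$ that $\tr N^d=0$ and $\varphi-\psi=O(s^{d+1})$. We know that $\varphi-\psi=O(s^2)$. So $\mathcal{H}(\psi)=m+O(s^2)$, and $\tr N=0$.

Let $d\geq2$, assume the claim below $d$, and write $\varphi-\psi=g(y)s^d+O(s^{d+1})$. Since $\varphi$ and $\psi$ are $O(s)$, the omitted terms in \eqref{lin} for $\varphi$ and for $\psi$ differ by $O(s^{d+1})$. Comparing the coefficients of $s^d$ with the help of \eqref{model}, we find
\begin{align*}
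(d-1)(d+m)g-\Delta_yg&=\tr N^d,\\
2(d-1)(d+m)g&=(1-d)\tr N^d.
\end{align*}
By the second equation $g$ is constant. The first then gives $(d+1)\tr N^d=0$, and so $g=0$. This completes the induction. All powers of $N$ have trace zero, so $N$ is nilpotent.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Suppose that the theorem fails for some $n$ and $\delta$. Then there are counterexamples $M_\mu$ with constants $\varepsilon_\mu\to0$, and points $p_\mu$ at which $A\geq-\varepsilon_\mu H_\mu$. This inequality bounds $S/H^2$, and hence $\lambda_+/H$. Rescale so that $\lambda_+=1$. Then $c_\mu\to0$ and $\inf_\mu H_\mu>0$. At $p_\mu$ we have $a\leq1+o(1)$, so
\[ 0\leq T(p_\mu)=\sum_ia_i^2(a_i-1)\leq o(1). \]

Pass to the subsequence given by Lemma \ref{thin}. By \eqref{sign}, the number $S-\alpha_k$ is positive, and it tends to zero. Since the $M_\mu$ are counterexamples, $k\leq n/2$. Thus $m=n-k$ satisfies $m\geq k\geq1$ and $m\geq2$. Put
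\[ \eta=\eta_\mu=\sup_{M_\mu}|\nabla a|. \]
Then $\eta\to0$ by Lemma \ref{thin} (iii), and $\eta>0$ because $M_\mu$ is not standard. Choose new base points $p_\mu$ with
\begin{equation}\label{base}
|\nabla a|(p_\mu)\geq\eta/2.
\end{equation}
We usually omit the index $\mu$ from now on.

\smallskip
\emph{Step 1. Near $p$, the hypersurface is a graph of size $O(\eta)$ over a tube.}
By \eqref{T} and Lemma \ref{pos}, $0\leq a_i(a_i-1)^2\leq\eta^2/\kappa$. So at every point of $M$, exactly $k$ principal curvatures are within $C\eta$ of $\lambda_-$, and the other $m$ are within $C\eta$ of $\lambda_+$. Here $C$ depends only on $n$. In particular $q-k=O(\eta)$.

Let $\mathcal{C}$ be the tube about a totally geodesic $k$-dimensional subspace with principal curvatures $\lambda_+$ and $\lambda_-$. Place it so that at $p$ it has the same tangent space and normal as $M$, and so that its two eigenspaces are spanned by the two corresponding groups of principal directions of $M$.

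We use Fermi coordinates $(y,t,\xi)$ about the core of $\mathcal{C}$. Here $y\in\mathbb{R}^k$ are normal coordinates on the core, $t$ is the distance from it, and $\xi\in\mathbb{S}^m$. The ambient metric is
\[ \operatorname{cs}_c^2(t)\,g_{\mathbb{F}^k(c)}+dt^2+\operatorname{sn}_c^2(t)\,g_{\mathbb{S}^m}, \]
where $\operatorname{sn}_c(t)=\sin(\sqrt c\,t)/\sqrt c$ and $\operatorname{cs}_c=\operatorname{sn}_c'$. We have $\mathcal{C}=\{t=t_\mu\}$ with $t_\mu\to1$, and we may take $p=(0,t_\mu,\xi_0)$.

By Lemma \ref{thin} (i), a subsequence of $(M,p)$ converges to a cylinder, which must be $\{t=1\}$. This cylinder is simply connected. So $M$ contains a graph
\[ t=t_\mu+\rho(y,\xi),\qquad|y|<R_\mu,\quad\xi\in\mathbb{S}^m, \]
through $p$, with $R_\mu\to\infty$ and $\rho\to0$ in $C^\infty_{\rm loc}$.

Along a geodesic from $p$, the position, the normal and a parallel tangent frame satisfy a system of ordinary differential equations. Its coefficients are the components of $h$ in that frame. On $\mathcal{C}$ these components are constant. On $M$, at distance $r$ from $p$, they differ from the same constants by $O((1+r)\eta)$. Gronwall's inequality gives $|\rho|\leq C_R\,\eta$ for $|y|\leq R$.

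The mean curvatures of $M$ and $\mathcal{C}$ are constants that differ by $\omega(q-k)/n=O(\eta)$. Subtracting the two mean curvature equations, we get a linear elliptic equation for $\rho$. Its coefficients are bounded in $C^\infty_{\rm loc}$ and its right-hand side is $O(\eta)$. Schauder estimates now give $\rho=O(\eta)$ in $C^\infty_{\rm loc}$, that is, $\rho\in\mathcal{A}_1$.

\smallskip
\emph{Step 2. The equations of the graph.}
Apply \eqref{level} to $F=t-t_\mu-\rho$. The operator $\bD$ is the sum of $\operatorname{sn}_c^{-2}(t)\Delta_\xi$ and an operator in $(y,t)$ alone. Hence, on the graph, $\tr A$ and $\tr A^2$ are smooth functions of $c$, $t_\mu$, $y$ and finitely many words in $\rho$. They do not depend on $\xi$ in any other way. By Taylor's formula, for every $L$ each of them has the form
\begin{equation}\label{words}
b_0(c,t_\mu,y)+\sum_Zb_Z(c,t_\mu,y)\,Z(\rho)+O(\eta^{L+1}),
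\end{equation}
where the sum runs over finitely many words $Z$ and the coefficients are smooth.

The terms of degree one are given by the usual first variation $-\nabla^2\rho-\rho(A^2+c)$ of the shape operator of $\mathcal{C}$. On $M$ we have $\tr(A-\lambda_-)^2=\omega^2(n-q)$ and $\tr(A-\lambda_+)^2=\omega^2q$. On $\mathcal{C}$ the same formulas hold with $k$ in place of $q$. Expanding these two traces, we get
\begin{align}
\sigma_+(\Delta_\xi+m)\rho&=\tfrac12\omega(q-k)+E_1,\label{vert}\\
(\Delta'+k\sigma_-)\rho&=\tfrac12\omega(q-k)+E_2.\label{hor}
\end{align}
Here $\Delta'$ is the Laplacian of the $k$-dimensional factor of $\mathcal{C}$, and it converges to $\Delta_y$. The terms $E_1$ and $E_2$ have expansions \eqref{words} that contain only words of degree at least two.

\smallskip
\emph{Step 3. The first order term.}
After passing to a subsequence, $\rho/\eta\to\dot\rho$ and $(q-k)/(2\eta)\to\gamma$. By \eqref{vert} and \eqref{hor},
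\[ (\Delta_\xi+m)\dot\rho=\gamma=\Delta_y\dot\rho. \]
The first equation gives $\dot\rho=\gamma/m+w(y)\cdot\xi$ with $w:\mathbb{R}^k\to\mathbb{R}^{m+1}$. The second then gives $\gamma=0$ and $\Delta_yw=0$.

By the position of $\mathcal{C}$, the function $\rho$, its gradient and its mixed second derivatives in $y$ and $\xi$ vanish at $(0,\xi_0)$. Therefore $w(0)=0$ and $dw(0)=0$.

At the point $(y,\xi)$ of the graph, the $k$ principal curvatures near $\lambda_-$ are $\lambda_--\eta\beta_i+o(\eta)$, where the $\beta_i$ are the eigenvalues of $\nabla^2w(y)\cdot\xi$. By Step 1, $|\beta_i|\leq C$ for all $y$ and $\xi$. So $\nabla^2w$ is bounded and harmonic on $\mathbb{R}^k$, and it is constant by Liouville's theorem. We conclude that
\[ \dot\rho=\tfrac12B(y,y)\cdot\xi \]
for a symmetric bilinear map $B:\mathbb{R}^k\times\mathbb{R}^k\to\mathbb{R}^{m+1}$.

If $B=0$, then $\rho=o(\eta)$ in $C^3$ near $p$. Since $\nabla A=0$ on $\mathcal{C}$, this gives $|\nabla a|(p)=o(\eta)$, contrary to \eqref{base}. Hence $B\neq0$.

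\smallskip
\emph{Step 4. All orders.}
Suppose that $\rho\in\mathcal{A}_L$ for some $L\geq1$. Then $E_1\in\mathcal{A}_{L+1}$, by \eqref{words} and Lemma \ref{symbol} (i). Applying $\Pi_{\geq L+1}$ to \eqref{vert}, we obtain
\[ (\Delta_\xi+m)\Pi_{\geq L+1}\rho=O(\eta^{L+1}). \]
The kernel of the elliptic operator $\Delta_\xi+m$ on $\mathbb{S}^m$ consists of the harmonics of degree one, and $L+1\geq2$. Treating $y$ as a parameter, we conclude that $\Pi_{\geq L+1}\rho=O(\eta^{L+1})$. By induction, $\rho\in\mathcal{A}_L$ for all $L$. After passing to a diagonal subsequence, $\rho$ is tame.

Let $\zeta$ be any null vector. By Step 3,
\[ \widehat\rho=\tfrac s2\,y\cdot B_\zeta y+O(s^2). \]
Take symbols in \eqref{words}. The coefficients converge to their values at $c=0$, $t_\mu=1$, and the remainder does not affect the coefficients of $1,s,\dots,s^L$. By Lemma \ref{symbol} (ii), each word in $\rho$ becomes the same word in $\widehat\rho$, with $\Delta_\xi$ replaced by $-\vartheta(\vartheta+m-1)$. As $L$ is arbitrary, the symbols of $\tr A$ and $\tr A^2$ are $\mathcal{H}(\widehat\rho)$ and $\mathcal{S}(\widehat\rho)$.

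On the other hand, $\tr A$ and $\tr A^2$ are constants that tend to $m$. Thus
\[ \mathcal{H}(\widehat\rho)=\mathcal{S}(\widehat\rho)=m. \]
By Lemma \ref{nil}, $B_\zeta$ is nilpotent. This holds for every null $\zeta$, and $k\leq m$. So $B=0$ by Lemma \ref{linalg}, which contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Choose $\nu$ so that $H>0$. Let $\varepsilon=\varepsilon(n,1)$ and $C_n=\pi/\varepsilon$.

Assume (i). The radius $C_n/H$ is at most $\pi$, so $H\geq1/\varepsilon$ and $c=1\leq\varepsilon H^2$. Let $p$ be a point of $M$ nearest to the centre of the ball, at distance $r\in[C_n/H,\pi)$. For the normal pointing away from the centre, the principal curvatures at $p$ are at least
\[ -\cot r\geq-1/r\geq-\varepsilon H. \]
Their average is $\pm H$ and $\varepsilon<1$, so this normal is $\nu$. Theorem \ref{Thm2} applies. Its second alternative would give $S>\alpha_{[n/2]+1}(n,H)$. Hence $M$ is standard, and the conclusion follows.

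It remains to choose $v_n$ so that (ii) implies (i). Put $r=(1+H^2)^{-1/2}$. The mean curvature vector of $M$ in $\mathbb{R}^{n+2}$ has length $1/r$. By the monotonicity formula \cite{Simon}, the part of $M$ in a geodesic ball of radius $r$ centred on $M$ has volume at least $b_nr^n$, where $b_n>0$ depends only on $n$.

Suppose that (i) fails. If $H\leq C_n$, then $\Vol(M)\geq b_n(1+C_n^2)^{-n/2}H/C_n$. If $H>C_n$, then every ball of radius $(C_n+1)/H$ contains a ball of radius $r$ centred on $M$. The sphere contains at least $b_n'H^{n+1}$ disjoint balls of radius $(C_n+1)/H$, so
\[ \Vol(M)\geq b_nb_n'H^{n+1}r^n\geq2^{-n}b_nb_n'H. \]
In both cases $\Vol(M)>v_nH$ if $v_n$ is small enough.
\end{proof}

\end{document}
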